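\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title[Strongly disjoint Parseval frames and subgroups]{Strongly disjoint
Parseval frames with orthogonal subgroup orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of index $N$ in a countable group $G$. We show that a
representation $\pi$ of $G$ has $N$ strongly disjoint Parseval frame vectors
whose $H$-orbits, multiplied by $\sqrt N$, are orthonormal bases if and only
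if $\pi^N$ is equivalent to the regular representation. Dutkay, Han and
Picioroaga proved this for $G$ ICC and $H$ normal with an element of infinite
order. For ICC groups we then allow Parseval frame vectors of any squared
norm $d$, and ask how many strongly disjoint ones can have orthogonal
$H$-orbits. We find the exact number for every $d\ge 10/N$, and for all
smaller $d$ outside a set of measure $O(N^{-3/2})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Strongly disjoint frames allow several signals to be encoded in a single
sequence of coefficients and recovered separately. When the frames are orbits
of a group, one can ask in addition that each of them become an orthogonal
sequence when it is undersampled to a subgroup. This paper is about the
number of frames for which both requirements can be met. The terminology is
that of Han and Larson \cite{HL}.

\begin{definition}
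Let $\pi$ be a unitary representation of a countable group $G$ on a Hilbert
space $\Hs\ne0$, and let $\pi^m$ be the direct sum of $m$ copies of $\pi$. A
vector $\eta\in\Hs$ is a \emph{Parseval frame vector} if
$$\sum_{g\in G}|\ip{x}{\pi(g)\eta}|^2=\|x\|^2\qquad(x\in\Hs).$$
Parseval frame vectors $\eta_1,\dots,\eta_m$ are \emph{strongly disjoint} if
$\eta_1\oplus\dots\oplus\eta_m$ is a Parseval frame vector for $\pi^m$.
\end{definition}

\begin{definition}
Let $H$ be a subgroup of $G$. A vector $\eta$ is \emph{$H$-orthogonal} if the
vectors $\pi(h)\eta$, $h\in H$, are mutually orthogonal. We write $K(\pi,H)$
for the largest number of strongly disjoint $H$-orthogonal Parseval frame
vectors for $\pi$.
\end{definition}

A nontrivial group is \emph{ICC} if all its nontrivial conjugacy classes are
infinite. Suppose that $G$ is ICC, that $[G:H]=N$, and that $\pi$ has a
Parseval frame vector of squared norm $d$. The undersampling theorem of
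Dutkay, Han and Picioroaga \cite[Theorem 3.3]{DHP} says that $K(\pi,H)=N$
when $d=1/N$, provided that $H$ is normal and has an element of infinite
order. The $H$-orbits are then orthogonal bases. Under the same assumptions
on $H$ they obtain $\lfloor1/d\rfloor$ such vectors when $Nd$ is an integer
\cite[Proposition 3.6]{DHP}.

For other values of $d$ the answer involves the following sets.

\begin{definition}
Let $\Sigma_N$ be the set of real numbers $A$ such that $A\cdot1$ is a sum of
$N$ orthogonal projections on some nonzero Hilbert space. Put
$$\Lambda_N=\{d\in(0,1]\,|\,1/d\in\Sigma_N\}.$$
\end{definition}

Kruglyak, Rabanovich and Samo\u{\i}lenko computed $\Sigma_N$. Their result
can be written as follows.

\begin{theorem}\cite{KRS}\label{thKRS}
We have $\Sigma_N=\{0\}\cup N\Lambda_N$. Moreover $\Lambda_1=\{1\}$,
$\Lambda_2=\{\frac12,1\}$, $\Lambda_3=\{\frac13,\frac12,\frac23,1\}$, and for
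$N\ge4$
$$\Lambda_N=\{d_k\,|\,k\ge1\}\cup[\theta_N,1-\theta_N]\cup
\{1-d_k\,|\,k\ge0\}.$$
Here $d_0=0$, $d_{k+1}=\frac1{N(1-d_k)}$, and $d_k$ increases to
$\theta_N=\frac12\big(1-\sqrt{1-4/N}\big)\le\frac2N$.
\end{theorem}

Our problem amounts to finding mutually orthogonal projections whose
conditional expectations onto a subfactor all equal $d\cdot1$ (Lemma
\ref{lemdict}). The case of one projection is known. Popa \cite{Po} and
C\'aceres \cite{Ca} determined the possible scalars for every extremal
subfactor of finite index, and for index $N$ the nonzero ones form the set
$\Lambda_N$. Their work therefore gives $K(\pi,H)\ge1$ if and only if
$d\in\Lambda_N$. The corresponding question for partitions of unity is left
open in \cite{Ca}. The related work on unitary orthonormal bases of
subfactors \cite{BG,CKP} produces partitions with expectations $1/N$, but it
does so in the basic construction of the given inclusion.

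We will use the one-projection theory through the next statement. Throughout,
$\R$ is the hyperfinite $II_1$ factor.

\begin{theorem}\cite{KRS,MR,Po}\label{thR}
For every $A\in\Sigma_N$ there are $N$ projections in $\R$ with sum
$A\cdot1$.
\end{theorem}

For rational $A$ the projections can be taken to be matrices
\cite[Theorem 6]{KRS}. The interior of the interval is treated in Ozawa's
appendix to \cite{MR}. For the endpoints, \cite[Theorems 5.1--5.2]{Po} gives,
for any subfactor of index $N\ge4$, a projection with expectation
$\theta_N\cdot1$. Apply this to $\R\subset\R\rtimes\bz_N\cong\R$, with an
outer action. The $N$ translates of the projection under the dual action have
sum $N\theta_N$, and their complements have sum $N(1-\theta_N)$.

We now describe our results. In Section \ref{gene} we reduce the problem to
the construction of certain systems of partial isometries in $\R$, and we
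give two such constructions (Propositions \ref{prA} and \ref{prB}).

Section \ref{pars} contains the two main theorems. Theorem \ref{thall}
removes all three assumptions from the undersampling theorem: $G$ need not be
ICC, $H$ need not be normal, and $H$ may be a torsion group. Theorem
\ref{thcount} treats ICC groups and arbitrary $d$. It shows that, for
$d\in\Lambda_N$,
\begin{equation}\label{eqmain}
K(\pi,H)\le\max\{m\in\mathbb N\,|\,md\in\Lambda_N\},
\end{equation}
with equality for every $d\ge10/N$. In Corollary \ref{corcount} we deduce
that equality holds for all $d\in\Lambda_N$ outside a subset of $(1/N,10/N)$
of measure $O(N^{-3/2})$, and that the two sides differ by at most one
whenever $1/d\le N-250$. We do not know whether equality always holds.

\begin{definition}
The following notation is used throughout. We write $\lambda$ for the left
regular representation and $M=\lambda(G)'$. The algebra $M$ is generated by
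the unitaries $u_g\delta_k=\delta_{kg^{-1}}$, and it has the trace
$\tau(x)=\ip{x\delta_e}{\delta_e}$. The Fourier coefficients of $x\in M$ are
$\hat x(g)=\tau(xu_g^*)$, and the \emph{support} of $x$ is that of $\hat x$.
For a subgroup $B$, let $M_B$ be the von Neumann algebra generated by the
$u_b$, $b\in B$. The conditional expectation $E:M\to M_H$ keeps the Fourier
coefficients on $H$ and deletes the others. Standard facts about von Neumann
algebras can be found in \cite{KR}.
\end{definition}

\begin{proposition}\cite{HL}\label{prHL}
For every nonzero projection $p\in M$, the vector $p\delta_e$ is a Parseval
frame vector for the restriction of $\lambda$ to $p\,l^2(G)$. Conversely, a
representation with a Parseval frame vector $\xi$ is equivalent to such a
restriction, with $\tau(p)=\|\xi\|^2$, and all its Parseval frame vectors
have the same norm.
\end{proposition}

\section{General theory: systems of partial isometries}\label{gene}

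In this section $H$ is a subgroup of index $N$ in a countable group $G$, and
$\pi$ is a unitary representation of $G$. We begin with an obstruction and
with a translation into the language of projections.

\begin{lemma}\label{lemnec}
If $\pi$ has $m\ge1$ strongly disjoint $H$-orthogonal Parseval frame vectors
of squared norm $d$, then $d\in\Lambda_N$ and $md\in\Lambda_N$. If $d=1/N$,
then each of their $H$-orbits is an orthogonal basis.
\end{lemma}

\begin{proof}
Let $\eta$ be one of the vectors. Let $Q_1,\dots,Q_N$ be the projections onto
the closed spans of the sets $\pi(gH)\eta$, one for each left coset. The
Parseval identity reads $d\sum_tQ_t=1$. So $d\in\Lambda_N$, and $d=1/N$
forces $Q_t=1$ for all $t$. The direct sum of the $m$ vectors is an
$H$-orthogonal Parseval frame vector of squared norm $md$, so
$md\in\Lambda_N$ as well.
\end{proof}

\begin{lemma}\label{lemdict}
Let $p_1,\dots,p_m\in M$ be mutually orthogonal projections with
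$E(p_i)=d\cdot1$. If the restriction of $\lambda$ to each $p_il^2(G)$ is
equivalent to $\pi$, then $\pi$ has $m$ strongly disjoint $H$-orthogonal
Parseval frame vectors of squared norm $d$.
\end{lemma}

\begin{proof}
Proposition \ref{prHL}, applied to $\sum_ip_i$, shows that
$\bigoplus_ip_i\delta_e$ is a Parseval frame vector for
$\bigoplus_ip_il^2(G)$. For $h\in H$ we have
$\ip{\lambda(h)p_i\delta_e}{p_i\delta_e}=\hat p_i(h)$, which is $d$ at the
identity and $0$ elsewhere. Now carry the vectors $p_i\delta_e$ to the space
of $\pi$ by the given equivalences.
\end{proof}

\begin{definition}
Let $N,m\ge1$ be integers and let $A>0$. The triple $(N,m,A)$ is
\emph{admissible} if there are projections $f_t\in\R$ and elements
$v_{t,i}\in\R$, for $1\le t\le N$ and $1\le i\le m$, such that
\begin{equation}\label{eqsys}
v_{t,i}^*v_{t,i}=f_t,\qquad
\sum_{t=1}^Nv_{t,i}v_{t,j}^*=\delta_{ij}A\cdot1
\qquad(1\le i,j\le m).
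\end{equation}
\end{definition}

An admissible triple stays admissible if $N$ is increased or $m$ is
decreased. A nonzero corner of a matrix algebra over $\R$ is isomorphic to
$\R$, so it is enough to solve \eqref{eqsys} in such a corner. If $A$ is an
integer and $m\le A\le N$, then $(N,m,A)$ is admissible: take $m$ columns of
the Fourier matrix of order $A$, with unimodular entries.

\begin{proposition}\label{prtransfer}
Suppose that $G$ is ICC and that $\pi$ has a Parseval frame vector of squared
norm $d$. If $(N,m,1/d)$ is admissible, then $K(\pi,H)\ge m$.
\end{proposition}

\begin{proof}
Let $B=\bigcap_{g\in G}gHg^{-1}$. This normal subgroup has finite index, so
it is ICC. Thus $M_B$ is a $II_1$ factor normalized by every $u_g$. Take a
projection $p\in M_B$ of trace $d$. The factor $pM_Bp$ contains a unital copy
of $\R$, hence a solution of \eqref{eqsys} with $A=1/d$ and unit $p$. Taking
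traces gives $\sum_t\tau(f_t)=1$.

Let $g_1,\dots,g_N$ represent the right cosets of $H$. The projections
$u_{g_t}f_tu_{g_t}^*$ belong to $M_B$ and their traces add up to one. So
there are unitaries $w_t\in M_B$ such that the elements $Y_t=w_tu_{g_t}f_t$
satisfy
$$Y_s^*Y_t=\delta_{st}f_t,\qquad\sum_tY_tY_t^*=1.$$
For $x\in M_B$, the support of $Y_sxY_t^*$ lies in $Bg_sg_t^{-1}$. This set
is disjoint from $H$ when $s\ne t$, and then $E(Y_sxY_t^*)=0$.

Put $X_i=\sqrt d\sum_tv_{t,i}Y_t^*$. Then
$X_iX_j^*=d\sum_tv_{t,i}v_{t,j}^*=\delta_{ij}p$. Hence the $p_i=X_i^*X_i$ are
mutually orthogonal projections of trace $d$, and
$$E(p_i)=d\sum_{s,t}E(Y_sv_{s,i}^*v_{t,i}Y_t^*)
=d\,E\Big(\sum_tY_tY_t^*\Big)=d\cdot1.$$
As $M$ is a factor, the restriction of $\lambda$ to $p_il^2(G)$ is equivalent
to $\pi$ by Proposition \ref{prHL}. Lemma \ref{lemdict} finishes the proof.
\end{proof}

The group plays no further part in this section. The next lemma exchanges
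large and small values of $A$. For $m=1$ it corresponds to the reflections
used in \cite{KRS} and \cite[Proposition 4.1]{Po}.

\begin{lemma}\label{lemrefl}
If $(N,m,A)$ is admissible, then so is $(N,m,mN/A)$.
\end{lemma}

\begin{proof}
In $M_N(\R)$ put $F=\operatorname{diag}(f_1,\dots,f_N)\ne0$ and
$P_i=A^{-1}[v_{s,i}^*v_{t,i}]_{s,t}$. By \eqref{eqsys}, the $P_i$ are
mutually orthogonal subprojections of $F$, each with diagonal $F/A$. Let
$\omega$ and $\zeta$ be primitive roots of unity of orders $N$ and $m$, and
let $U=\operatorname{diag}(\omega,\dots,\omega^N)$. Then
$\sum_{k=1}^NU^kP_iU^{-k}=(N/A)F$. Define elements of $FM_N(\R)F$ by
$$w_{k,l}=U^k\Big(\sum_{i=1}^m\zeta^{il}P_i\Big)U^{-k}
\qquad(1\le k\le N,\ 1\le l\le m).$$
The projection $w_{k,l}^*w_{k,l}=U^k(\sum_iP_i)U^{-k}$ does not depend on
$l$, and
$$\sum_kw_{k,l}w_{k,l'}^*=\sum_i\zeta^{i(l-l')}\frac NAF
=\delta_{ll'}\frac{mN}AF.$$
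This is \eqref{eqsys} in the corner $FM_N(\R)F$.
\end{proof}

We will obtain solutions of \eqref{eqsys} from real tight frames with
operator entries. The device of turning real unit vectors into unitaries by
anticommuting matrices is familiar from Tsirelson's work \cite{Ts}.

\begin{lemma}\label{lemcliff}
Let $\Gamma$ be an abelian group of order $D$ and let $A>0$. Suppose that
$a_{t,j}\in\R$, for $1\le t\le N$ and $j\in\Gamma$, are self-adjoint and have
the following properties.
\begin{enumerate}
\item[(i)] For each $t$, the elements $a_{t,j}$ commute and
$f_t=\sum_ja_{t,j}^2$ is a projection.
\item[(ii)] $a_{t,j}a_{t,-j}=0$ whenever $j\ne-j$.
\item[(iii)] $\sum_ta_{t,j}a_{t,k}=\delta_{jk}(A/D)\cdot1$ for all
$j,k\in\Gamma$.
\end{enumerate}
Then $(N,D,A)$ is admissible.
\end{lemma}

\begin{proof}
Take a family of mutually anticommuting self-adjoint unitary matrices, two
for each set $\{j,-j\}$. Call these two $\gamma_j=\gamma_{-j}$ and
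$\gamma_j'=\gamma_{-j}'$. For a character $\chi$ of $\Gamma$ put
$$W_{\chi,j}=\operatorname{Re}\chi(j)\,\gamma_j
+\operatorname{Im}\chi(j)\,\gamma_j'.$$
Then $W_{\chi,j}^2=1$, and $W_{\chi,j}$ anticommutes with $W_{\chi,k}$ for
$k\ne\pm j$. For characters $\chi,\psi$ we have
$$W_{\chi,j}W_{\psi,j}=\operatorname{Re}\,(\overline\chi\psi)(j)
+\operatorname{Im}\,(\overline\chi\psi)(j)\,\gamma_j\gamma_j'.$$
The last term changes sign when $j$ is replaced by $-j$. Therefore
$\sum_jW_{\chi,j}W_{\psi,j}=\delta_{\chi\psi}D$.

Define the self-adjoint elements $v_{t,\chi}=\sum_ja_{t,j}\otimes
W_{\chi,j}$. By (i), (ii) and anticommutation, $v_{t,\chi}^2=f_t\otimes1$. By
(iii),
$$\sum_tv_{t,\chi}v_{t,\psi}
=\frac AD\sum_j1\otimes W_{\chi,j}W_{\psi,j}=\delta_{\chi\psi}A\cdot1.$$
There are $D$ characters, so \eqref{eqsys} holds with $m=D$.
\end{proof}

Our first construction works for every $A\in\Sigma_N$, including the isolated
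points. It divides a family of projections with sum $A$ into $m$ consecutive
groups, and moves the excess of each group to its neighbor. The transfer uses
an operator version of the $2\times2$ blocks of spectral tetris
\cite{CFMWZ}.

\begin{proposition}\label{prA}
If $A\in\Sigma_N$ and $1\le m\le A/10$, then $(N,m,A)$ is admissible.
\end{proposition}

\begin{proof}
Put $\alpha=A/m\ge10$. If $N-A\le9/8$ (Case 1), let $n=N$. Otherwise (Case
2), let $n\le N$ be the integer with $9/8<n-A\le17/8$. In both cases put
$\beta=n-A$. Define
$$k_0=0,\qquad k_m=n,\qquad
k_j=\Big\lfloor j\alpha+\frac{\beta+1}2\Big\rfloor\quad(0<j<m).$$
All the differences $k_j-k_{j-1}$ are at least $10$; for the last one, note
that it is an integer and is at least $\alpha-\frac12$. So the pairs
\begin{equation}\label{eqpairs}
\{k_j+1-l,\ k_j+l\}\qquad(0<j<m,\ 1\le l\le5)
\end{equation}
are disjoint subsets of $\{1,\dots,n\}$.

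Choose projections $q_1,\dots,q_n\in\R$ with sum $\beta\cdot1$ as follows. In
Case 1, take the complements of $N$ projections with sum $A$ (Theorem
\ref{thR}). In Case 2 there are $n-10(m-1)\ge10+\beta>11$ unpaired indices,
and $\beta\in\Sigma_{11}$ because $11\theta_{11}<9/8$. Place eleven
projections with sum $\beta$ at unpaired indices, and let the other $q_t$ be
zero. Put
$$f_t=1-q_t,\qquad y_j=j\alpha\cdot1-\sum_{t\le k_j}f_t\qquad(0\le j\le m).$$
Then $y_0=y_m=0$. For $0<j<m$ we have
$$y_j=\Big(j\alpha+\frac\beta2-k_j\Big)
+\Big(\sum_{t\le k_j}q_t-\frac\beta2\Big),
\qquad\text{so}\qquad\|y_j\|\le\frac{1+\beta}2.$$

Fix $0<j<m$, and let $e_l=f_{k_j+1-l}\wedge f_{k_j+l}$. We claim that
\begin{equation}\label{eqsplit}
y_j=x_1+\dots+x_5,\qquad x_l=x_l^*\in e_l\R e_l,\qquad\|x_l\|\le1.
\end{equation}
In Case 2 all $e_l$ equal $1$, and we take $x_l=y_j/5$.

In Case 1, let $s\ne t$ and consider the map $T(\xi,\xi')=\xi+\xi'$ on the
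external direct sum of the ranges of $q_s$ and $q_t$. We have
$TT^*=q_s+q_t\le\frac98$. Hence
$\|\xi-\xi'\|^2\le\frac98(\|\xi\|^2+\|\xi'\|^2)$, and the parallelogram law
gives $T^*T\ge\frac78$. It follows that $q_s+q_t\ge\frac78(q_s\vee q_t)$.
With $h_l=1-e_l$ and $h=\sum_lh_l$, we get
$\|h\|\le\frac87\cdot\frac98=\frac97$. The map
$$\Phi(x)=\sum_{l=1}^5e_lxe_l=5x-hx-xh+\sum_{l=1}^5h_lxh_l$$
on the self-adjoint part of $\R$ satisfies
$\|\Phi-5\,\mathrm{id}\|\le3\|h\|\le\frac{27}7$. So it is invertible, with
$\|\Phi^{-1}\|\le\frac78$. Since $\|y_j\|\le\frac{17}{16}$, the elements
$x_l=e_l\Phi^{-1}(y_j)e_l$ satisfy \eqref{eqsplit}.

We now define $a_{t,j}$ for $1\le t\le n$ and $1\le j\le m$. If $t$ is
unpaired and $k_{j-1}<t\le k_j$, put $a_{t,j}=f_t$. For the pair
$s=k_j+1-l$, $t=k_j+l$ in \eqref{eqpairs}, let
$c_\pm=\big((e_l\pm x_l)/2\big)^{1/2}$ and put
$$\begin{pmatrix}a_{s,j}&a_{s,j+1}\\a_{t,j}&a_{t,j+1}\end{pmatrix}
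=\begin{pmatrix}f_s-e_l+c_+&c_-\\-c_+&f_t-e_l+c_-\end{pmatrix}.$$
All other entries are zero. In each row $t$ the entries commute and their
squares add up to $f_t$. For each pair,
$$a_{s,j}^2+a_{t,j}^2=f_s+x_l,\qquad a_{s,j+1}^2+a_{t,j+1}^2=f_t-x_l,$$
$$a_{s,j}a_{s,j+1}+a_{t,j}a_{t,j+1}=c_+c_--c_+c_-=0.$$
Consequently $\sum_ta_{t,j}a_{t,k}=0$ for $j\ne k$, and
$$\sum_ta_{t,j}^2=\sum_{k_{j-1}<t\le k_j}f_t+y_j-y_{j-1}=\alpha\cdot1.$$

Finally, label column $j$ by $j-\lceil m/2\rceil\in\bz_m$. The sum of two
consecutive labels is an odd integer of absolute value less than $m$, so it
is nonzero in $\bz_m$. This gives condition (ii) of Lemma \ref{lemcliff}.
Hence $(n,m,A)$ is admissible, and so is $(N,m,A)$.
\end{proof}

The second construction allows $m$ to be within an additive constant of $A$.
It uses the following fact: a real positive semidefinite matrix whose trace
is an integer $s$, not smaller than its rank, is a sum of $s$ matrices
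$cc^{T}$ with $c$ a real unit vector (compare \cite{Fi}). Indeed, its nonzero
eigenvalues, padded with zeros to length $s$, majorize $(1,\dots,1)$. Horn's
theorem \cite{Ho} then supplies a real symmetric matrix with these
eigenvalues and unit diagonal, which serves as the Gram matrix of the
vectors.

\begin{proposition}\label{prB}
Let $n\ge5$ be an integer. If $A\le N-1-\frac1{n-3}$ and $1\le m\le A-9n^2$,
then $(N,m,A)$ is admissible.
\end{proposition}

\begin{proof}
Put $x=1+\frac1{n-3}$, and choose $\beta\in[x,x+1)$ such that $A+\beta$ is an
integer. Then $A+\beta\le N$. Since $x^2-nx+n<0$ and $\beta<\frac52$, we have
$n\theta_n<\beta<n/2$. By Theorems \ref{thKRS} and \ref{thR} there are
projections $f_1,\dots,f_n\in\R$ with sum $b\cdot1$, where $b=n-\beta$.

Let $r=2^\kappa$ satisfy $2n\le r<4n$, let $D$ be the multiple of $r$ with
$m\le D<m+r$, and put $\alpha=A/D$. Then
\begin{equation}\label{eqslack}
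A-D>9n^2-r>2nr.
\end{equation}
The group $\Gamma=\bz_2^{\kappa-1}\times\bz_{2D/r}$ has order $D$, and the
set $S=\{j\in\Gamma\,|\,j=-j\}$ has $r$ elements. List the other elements so
that $j$ and $-j$ are adjacent, and deal them cyclically into sets
$J_1,\dots,J_n$. No $J_l$ contains both $j$ and $-j$, and
$k_l=|J_l|>(D-r)/n-1$.

The numbers $\mu_l=k_l\alpha+(r\alpha-b)/n$ add up to the integer $A-b$.
Round them to integers $s_l$ with the same sum and $|s_l-\mu_l|<1$. Since
$r-b\ge n$,
$$w_l:=s_l-k_l\alpha>\frac rn(\alpha-1)>0.$$
Using $D\ge2n$ and \eqref{eqslack}, we also get
$$s_l-k_l>\Big(k_l+\frac rn\Big)(\alpha-1)
>\Big(\frac Dn-1\Big)(\alpha-1)\ge\frac{A-D}{2n}>r.$$

For $\epsilon\in\{0,1\}$, let $T_l^\epsilon$ be the diagonal matrix on
$\mathbb R^\Gamma$ with entries $\alpha$ on $J_l$, $(w_l+\epsilon)/r$ on $S$,
and $0$ elsewhere. Its trace is $s_l+\epsilon$ and its rank is $k_l+r<s_l$.
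Thus
$$T_l^\epsilon=\sum_{\nu=1}^{s_l+\epsilon}
c_{l,\nu}^\epsilon(c_{l,\nu}^\epsilon)^T$$
with real unit vectors $c_{l,\nu}^\epsilon$, necessarily supported in
$J_l\cup S$. Put $c_{l,s_l+1}^0=0$. For $t=(l,\nu)$ with $1\le\nu\le s_l+1$,
define
$$a_{t,j}=c_{l,\nu}^1(j)\,f_l+c_{l,\nu}^0(j)\,(1-f_l)\qquad(j\in\Gamma).$$
The number of indices $t$ is $A-b+n=A+\beta\le N$.

For fixed $t$ these elements commute, and the sum of their squares is $1$ or
$f_l$. Condition (ii) of Lemma \ref{lemcliff} holds by the choice of the sets
$J_l$. Finally,
$$\sum_ta_{t,j}a_{t,k}
=\sum_{l=1}^n\big(T_l^1(j,k)f_l+T_l^0(j,k)(1-f_l)\big).$$
This is $0$ for $j\ne k$, and it is $\alpha\cdot1$ for $j=k\notin S$. For
$j=k\in S$ it equals
$$\frac1r\sum_{l=1}^n(w_l+f_l)=\frac{(A-b)-(D-r)\alpha+b}r\cdot1
=\alpha\cdot1.$$
By Lemma \ref{lemcliff}, $(N,D,A)$ is admissible, and hence so is $(N,m,A)$.
\end{proof}

\section{Parseval frames and subgroups of finite index}\label{pars}

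We first prove the undersampling theorem for arbitrary groups and subgroups.
When $G$ is ICC, condition (i) below says exactly that $\pi$ has a Parseval
frame vector of squared norm $1/N$, so the result contains
\cite[Theorem 3.3]{DHP}.

\begin{theorem}\label{thall}
Let $H$ be any subgroup of finite index $N$ in a countable group $G$. For a
unitary representation $\pi$ of $G$ on $\Hs$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\pi^N$ is equivalent to $\lambda$.
\item[(ii)] There are strongly disjoint Parseval frame vectors
$\eta_1,\dots,\eta_N$ such that $\{\sqrt N\pi(h)\eta_i\,|\,h\in H\}$ is an
orthonormal basis of $\Hs$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) holds, then $\eta_1\oplus\dots\oplus\eta_N$ is a Parseval frame
vector of norm one. Its orbit is therefore an orthonormal basis, which gives
(i).

Assume (i). Then $M$ contains a unital copy of the $N\times N$ matrices, and
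$\pi$ corresponds to a projection of center-valued trace $1/N$. It suffices
to find matrix units $e_{st}\in M$, $1\le s,t\le N$, with
\begin{equation}\label{equnits}
\sum_te_{tt}=1,\qquad E(e_{st})=0\quad(s\ne t).
\end{equation}
Indeed, let $\omega$ be a primitive $N$-th root of unity. The projections
$p_k=\frac1N\sum_{s,t}\omega^{k(s-t)}e_{st}$, $1\le k\le N$, are mutually
orthogonal and equivalent, and they add up to $1$. So they have center-valued
trace $1/N$, and each defines a representation equivalent to $\pi$. Since
$E(p_k)=1/N$, Lemmas \ref{lemdict} and \ref{lemnec} give (ii).

Let $\Delta$ be the normal subgroup of elements of $G$ with finite conjugacy
class. Let $B$ be the intersection of all conjugates of $H$, further
intersected with $\Delta$ if $[G:\Delta]<\infty$. Then $B$ is normal, has
finite index, and lies in $H$. Let $z$ be the central projection of $M_B$ for
which $M_Bz$ is of type $I$ and $M_B(1-z)$ is of type $II_1$. It is fixed by
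all automorphisms of $M_B$, so it is central in $M$. We construct the matrix
units under $1-z$ and under $z$ separately, and add them. Let $g_1,\dots,g_N$
represent the right cosets of $H$.

\emph{The type $II_1$ part.} Write $1-z$ as a sum of $N$ equivalent
projections of $M_B$, and let $p$ be one of them. Each $u_{g_t}pu_{g_t}^*$
has center-valued trace $(1-z)/N$ in $M_B$. So there are unitaries
$w_t\in M_B$ such that the final projections of the partial isometries
$Y_t=w_tu_{g_t}p$ add up to $1-z$. The elements $Y_sY_t^*$ are matrix units.
For $s\ne t$, the support of $Y_sY_t^*$ lies in $Bg_sg_t^{-1}$, which is
disjoint from $H$.

\emph{The type $I$ part.} Suppose $z\ne0$. Let $M_Bz_n\ne0$ be the type $I_n$
summand of $M_B$, for some finite $n$. Then $z_n$ is central in $M$. Since
$B$ has finite index, $Mz_n$ embeds in a matrix algebra over $M_Bz_n$, and so
it is of type $I$. By a theorem of Kaniuth \cite{Ka}, $M$ has a nonzero type
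$I$ summand only if $[G:\Delta]<\infty$ and the commutator subgroup $\Delta'$
is finite. In particular $B\subset\Delta$.

Write the center of $M_Bz$ as $L^\infty(X)$, with $X$ a standard measure
space. The finite group $G/B$ acts on $X$. We claim that each $g\notin\Delta$
fixes only a null set. Otherwise there is a nonzero central projection
$y\le z$ of $M_B$ such that conjugation by $u_g$ fixes the center of $M_By$
pointwise. As $M_By$ is of type $I$, this automorphism is implemented by a
unitary $w\in M_By$. Then $w^*u_g$ is nonzero, commutes with $M_B$, and is
supported in $Bg$. Its Fourier coefficients are square summable and constant
on $B$-conjugacy classes. These classes are infinite on $Bg$, because
$Bg\cap\Delta=\emptyset$. This contradiction proves the claim.

Almost every $G$-orbit in $X$ thus consists of $[G:\Delta]$ orbits of
$\Delta$. Select one of them measurably, for instance the one containing the
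least point for a Borel linear order. We obtain a projection $p\in M_Bz$ that
commutes with $M_\Delta$ and satisfies
\begin{equation}\label{eqtower}
\sum_{g\in T}u_gpu_g^*=z
\qquad\text{for every transversal $T$ of $G/\Delta$.}
\end{equation}
In particular $pu_gp=0$ for $g\notin\Delta$, so $pMp=pM_\Delta$.

Next we show that $N$ divides $[G:\Delta]$. The projection
$q=|\Delta'|^{-1}\sum_{c\in\Delta'}u_c$ is nonzero and central in $M$, and
$M_\Delta q$ is abelian. The algebra $M_B(1-z)$ has no nonzero abelian
quotient, so $q\le z$. By \eqref{eqtower}, $q$ is a sum of $[G:\Delta]$
conjugates of the abelian projection $pq$. Hence $Mq$ has a unital
representation of dimension $[G:\Delta]$. It also contains a unital copy of
the $N\times N$ matrices. Therefore $[G:\Delta]=kN$ for an integer $k$.

Put $N_1=[H\Delta:H]$. Every right coset of $H\Delta$ is a union of $N_1$
right cosets of $H$, and also a union of $kN_1$ cosets of $\Delta$. Each of
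the former meets each of the latter. Allot $k$ of these cosets of $\Delta$ to
each coset of $H$, and pick a point in each of the resulting intersections.
This gives a transversal $\{g_{t,\nu}\,|\,1\le t\le N,\ 1\le\nu\le k\}$ of
$G/\Delta$ with $g_{t,\nu}\in Hg_t$. By \eqref{eqtower}, the elements
$$\sum_{\nu=1}^ku_{g_{s,\nu}}\,p\,u_{g_{t,\nu}}^*\qquad(1\le s,t\le N)$$
are matrix units whose diagonal adds up to $z$. For $s\ne t$ their supports
lie in $\bigcup_\nu Bg_{s,\nu}g_{t,\nu}^{-1}$, which is disjoint from $H$.
Together with the first part, this proves \eqref{equnits}.
\end{proof}

We turn to frame vectors of arbitrary norm.

\begin{theorem}\label{thcount}
Let $H$ be any subgroup of finite index $N$ in a countable ICC group $G$, and
let $\pi$ be a unitary representation of $G$ with a Parseval frame vector of
squared norm $d$. If $K(\pi,H)\ge m\ge1$, then
\begin{equation}\label{eqcond}
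d\in\Lambda_N\qquad\text{and}\qquad md\in\Lambda_N.
\end{equation}
Conversely, \eqref{eqcond} implies $K(\pi,H)\ge m$ in each of the following
cases.
\begin{enumerate}
\item[(i)] $d\ge10/N$.
\item[(ii)] $md\le1/10$, or $m=1$.
\item[(iii)] One of the numbers $1/d$ and $Nmd$ is an integer.
\item[(iv)] For some integer $n\ge5$, $\ 1/d\le N-1-\frac1{n-3}$ and
$m\le1/d-9n^2$.
\item[(v)] For some integer $n\ge5$, $\ Nmd\le N-1-\frac1{n-3}$ and
$1/d\le N-10n^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lemnec}. Assume \eqref{eqcond}. By Theorem
\ref{thKRS}, both $1/d$ and $Nmd$ belong to $\Sigma_N\cap[m,N]$. By
Proposition \ref{prtransfer} and Lemma \ref{lemrefl}, it is enough to show
that one of the triples
$$(N,m,1/d),\qquad(N,m,Nmd)$$
is admissible. In case (i), Proposition \ref{prA} applies to the second
triple. In case (ii) it applies to the first, unless $m=1$, when we use
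Theorem \ref{thR}. Case (iii) is settled by a Fourier matrix, and case (iv)
by Proposition \ref{prB}.

In case (v) we may assume $Nd<10$, by (i). We may also replace $m$ by the
largest integer with $Nmd\le N-1-\frac1{n-3}$, since \eqref{eqcond} will not
be used again. Then $Nmd>N-12$, and
$$Nmd-m=Nmd\cdot\frac{N-1/d}N>(N-12)\frac{N-1/d}N\ge10n^2-12\ge9n^2.$$
So Proposition \ref{prB} applies to the second triple.
\end{proof}

Case (iii) contains \cite[Proposition 3.6]{DHP}, now for every subgroup of
index $N$. The other cases give the following description of $K(\pi,H)$.

\begin{corollary}\label{corcount}
Keep the assumptions of Theorem \ref{thcount}. If $d\notin\Lambda_N$, then
$K(\pi,H)=0$. For $d\in\Lambda_N$ put
$K_N(d)=\max\{m\in\mathbb N\,|\,md\in\Lambda_N\}$. Then $K(\pi,H)\le K_N(d)$,
and the following hold.
\begin{enumerate}
\item[(i)] If $d\ge10/N$, then
$$K(\pi,H)=K_N(d)=\begin{cases}
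\lfloor1/d\rfloor&\text{if }\lfloor1/d\rfloor d\in\Lambda_N,\\
\lfloor1/d\rfloor-1&\text{otherwise.}\end{cases}$$
\item[(ii)] If $1/d\le N-250$, then $K(\pi,H)\ge K_N(d)-1$.
\item[(iii)] There is a set $Z_N\subset(1/N,10/N)$, depending only on $N$ and
of Lebesgue measure $O(N^{-3/2})$, such that $K(\pi,H)=K_N(d)$ whenever
$d\in\Lambda_N\setminus Z_N$.
\end{enumerate}
\end{corollary}

\begin{proof}
The assertions before (i) follow from \eqref{eqcond}. In (i) and (ii) we have
$d>\theta_N$, because $1/\theta_N=N(1-\theta_N)\ge N-2$. So, for
$2\le m\le1/d$,
\begin{equation}\label{eqdown}
(m-1)d\in[d,1-d]\subset\Lambda_N.
\end{equation}
This gives the formula for $K_N(d)$ in (i), and Theorem \ref{thcount}(i)
gives $K(\pi,H)=K_N(d)$.

For the rest of the proof let $m=K_N(d)$, and suppose $K(\pi,H)<m$. By
Theorem \ref{thcount}(i)--(iii) we have $m\ge2$, $1/N<d<10/N$ and $md\ne1$.
As $\Lambda_N$ does not meet $(1-1/N,1)$, it follows that $Nmd\le N-1$.

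In (ii) we then have $N(m-1)d\le N-2$. By \eqref{eqdown}, Theorem
\ref{thcount}(v) applies to $m-1$ with $n=5$.

In (iii) we may assume $N\ge500$. The values with $N-250<1/d\le N$ form a set
of measure $O(N^{-2})$. For $1/d\le N-250$, put
$n=\lfloor\sqrt{(N-1/d)/10}\rfloor\ge5$. Theorem \ref{thcount}(v) does not
apply to $m$, so
$$N-1-\frac1{n-3}<Nmd\le N-1.$$
These inequalities imply $m<1/d<m+2$. Thus $N/10-2<m<N-250$, and $n-3$ is at
least a positive absolute constant times $\sqrt{N-m}$. So $d$ lies in an
interval with right endpoint $(N-1)/(Nm)$ and length
$O(N^{-2}(N-m)^{-1/2})$. Summing over $m$ gives total length $O(N^{-3/2})$.
\end{proof}

\begin{remark}
If no orthogonality is required, the largest number of strongly disjoint
Parseval frame vectors is $\lfloor1/d\rfloor$ \cite[Theorem 2.2]{DHP}.
Corollary \ref{corcount} shows that orthogonality along $H$ can lower this
number, and that $K(\pi,H)$ is not monotone in $d$. For example, let $N=100$,
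so that $1-\theta_N=0.9898\ldots$. For $d=0.247$, $0.249$ and $0.25$ we get
$K(\pi,H)=4$, $3$ and $4$ respectively.
\end{remark}

\begin{remark}
We have not proved that \eqref{eqcond} is always sufficient. This would
follow if $(N,m,A)$ were admissible whenever $A$ and $mN/A$ both belong to
$\Sigma_N$. For large $N$, the cases left open have $1/N<d<10/N$ and
$md>1/10$, with $d$ close to $1/N$ or $md$ close to $1-1/N$.
\end{remark}

\end{document}
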